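\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{a4wide}

\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{question}[theorem]{Question}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Fit}{Fit}
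\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\title{Locally finite confined subgroups and simplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le Boudec discovered finitely generated groups that have trivial amenable radical and yet contain a locally finite confined subgroup, so they are not $C^*$-simple. These groups act on trees, and the action forces them to have simple subnormal subgroups. We prove that the tree is not needed for this conclusion: if a group with trivial amenable radical has a uniformly recurrent subgroup that is locally finite but not locally nilpotent, then it has a simple subnormal subgroup that is not $C^*$-simple. This gives a partial answer to the question of whether a residually finite group with trivial amenable radical must be $C^*$-simple. For instance, the answer is yes if the amenable subgroups are locally finite and there is no non-trivial normal subgroup that is residually a finite $p$-group for some prime $p$. The general question remains open. The proof plays a lower bound for supports in finite permutation groups against strong proximality of the Furstenberg boundary.
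\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

A discrete group is \emph{$C^*$-simple} if its reduced $C^*$-algebra has no proper non-zero closed ideal. Such a group has trivial amenable radical, and the converse was a long-standing problem until Le Boudec found counterexamples \cite{leboudec17}. Further ones were given by Ivanov--Omland \cite{ivanov17} and Bryder--Ivanov--Omland \cite{bryder20}. The converse does hold in many classes of groups, e.g., for linear groups \cite{BKKO} and, by recent work of Barnett--Gondek--Kalantar, for groups with rapid decay \cite{BGK}.

The counterexamples just mentioned all act on trees, with non-trivial elements fixing half-trees pointwise. This is the setting of the commutator argument behind Tits' simplicity theorem \cite{tits70}, and indeed some of these groups are simple. The same commutators prevent such groups from being residually finite. One would like to know whether this reflects the way the examples were found, or whether the failure of $C^*$-simplicity is itself responsible for it.

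In this paper we show that the second explanation is the right one when the obstruction to $C^*$-simplicity is locally finite and not locally nilpotent. We assume no action on a tree or on any other space, and our groups need not be finitely generated, or even countable.

\subsection{Normal subgroups} Write $\Sub(G)\subseteq\{0,1\}^G$ for the compact space of subgroups of $G$, on which $G$ acts by conjugation. The following notions are due to Hartley--Zalesski\u{\i} \cite{hartley97} and Glasner--Weiss \cite{glasner15}, respectively.

\begin{definition}[Confined, uniformly recurrent]
A subgroup $H\le G$ is \emph{confined} if some finite subset of $G\setminus\{1\}$ meets every conjugate of $H$. A \emph{uniformly recurrent subgroup}, or \emph{URS}, is a minimal non-empty closed invariant subset of $\Sub(G)$. Call a URS \emph{locally finite} or \emph{locally nilpotent} if all of its members are, and \emph{trivial} if its only member is $\{1\}$.
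\end{definition}

Kennedy proved that a group fails to be $C^*$-simple exactly when it has an amenable confined subgroup \cite{kennedy20}. In the finitely generated examples of \cite{leboudec17}, this subgroup can be taken to be locally finite (Example~\ref{ex:leboudec}). Our first result restricts the image of a locally finite URS in a quotient group.

\begin{lettertheorem}[Theorem~\ref{thrm:quotients}]\label{thrm:main:quotients}
Let $G$ be a group with trivial amenable radical and let $\cH$ be a locally finite URS of $G$. If $N$ is a normal subgroup of $G$ with trivial centralizer, then $HN/N$ is locally nilpotent for every $H\in\cH$.
\end{lettertheorem}

This applies for example to all normal subgroups of finite index, since their centralizers are finite normal subgroups of $G$.

\subsection{Simplicity} For a finite group $P$, let $\gamma_\infty(P)$ be the last term of the lower central series, i.e., the smallest normal subgroup with nilpotent quotient.

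\begin{definition}[Residual]
The \emph{residual} $M(\cH)$ of a locally finite URS $\cH$ is the subgroup generated by all the $\gamma_\infty(P)$, where $P$ ranges over the finite subgroups of members of $\cH$.
\end{definition}

The residual is normal in $G$, and it is trivial if and only if $\cH$ is locally nilpotent. Our main result determines its structure.

\begin{lettertheorem}[Theorem~\ref{thrm:simple}]\label{thrm:main:simple}
Let $G$ be a group with trivial amenable radical and let $\cH$ be a locally finite URS of $G$. Then $M(\cH)$ is a direct sum of non-amenable simple groups, none of which is $C^*$-simple. In particular, either $\cH$ is locally nilpotent or $G$ has a non-amenable simple subnormal subgroup.
\end{lettertheorem}

One can read this as a simplicity criterion in which recurrence replaces the geometry of a tree: a non-trivial, directly indecomposable group with trivial amenable radical is simple as soon as it equals the residual of a locally finite URS.

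\subsection{Residual finiteness} Our application concerns the following question, which to our knowledge is open.

\begin{question}\label{quest:rf}
Is every residually finite group with trivial amenable radical $C^*$-simple?
\end{question}

The closest earlier result is due to Francoeur--Le Boudec \cite{francoeur24}. They give a positive answer for groups whose amenable subgroups are virtually solvable, and their method applies more generally when amenability of subgroups is detected by laws. The point is that a law passes from a subgroup to its profinite closure. Local finiteness does not pass to profinite closures, and a locally finite group need not satisfy any law, so this case calls for a different argument.

\begin{lettertheorem}[Theorem~\ref{thrm:rf}]\label{thrm:main:rf}
Let $G$ be a residually finite group with trivial amenable radical.
\begin{enumerate}
    \item Every locally finite URS of $G$ is locally nilpotent.
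    \item Suppose the point stabilizers for the action of $G$ on its Furstenberg boundary are locally finite. Then either $G$ is $C^*$-simple, or there are a prime $p$ and a non-trivial normal subgroup of $G$ whose image in every finite quotient of $G$ is a $p$-group.
\end{enumerate}
\end{lettertheorem}

The stabilizers in (ii) are always amenable, so the hypothesis holds if every amenable subgroup of $G$ is locally finite. The second alternative is ruled out if, for instance, $G$ is residually a non-abelian finite simple group.

We stress that Theorem~\ref{thrm:main:rf} does not answer Question~\ref{quest:rf} in full. It leaves open the case of confined locally finite $p$-subgroups, and the case of amenable confined subgroups that are not locally finite. We explain at the end of the paper where the argument stops in each case.

\subsection*{Outline}

Section~\ref{sec:finite} is about finite permutation groups. There we use a commutator estimate of Bochert to find an orbit on which all the elements of a given coset have large support. In Section~\ref{sec:boundary} we apply this on a Furstenberg boundary, where it would yield a measure that cannot be contracted to a point, and deduce Theorem~\ref{thrm:main:quotients}. Theorem~\ref{thrm:main:simple} is proved in Section~\ref{sec:simple}, and Theorem~\ref{thrm:main:rf} in Section~\ref{sec:rf}.

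\section{Finite permutation groups}\label{sec:finite}

This section contains the estimate on supports that drives the rest of the paper (Proposition~\ref{prop:orbit}). For a permutation $g$, write $\Supp(g)$ for the set of points moved by $g$. Our convention for commutators is $[g,h]=ghg^{-1}h^{-1}$. We begin with a classical inequality, which goes back to Bochert \cite{bochert92}.

\begin{observation}\label{obs:bochert}
For permutations $g$ and $h$ of a finite set,
\[
|\Supp([g,h])|\le 3\,|\Supp(g)\cap\Supp(h)|\text{.}
\]
\end{observation}

\begin{proof}
Set $D=\Supp(g)\cap\Supp(h)$, and let $x\notin D\cup gD\cup hD$. If $x\in\Supp(g)$, then $x$ and $g^{-1}x$ both lie in $\Supp(g)\setminus D$, so both are fixed by $h$, and $[g,h]x=x$. If $x\in\Supp(h)$, then in the same way $g$ fixes $x$ and $h^{-1}x$, and again $[g,h]x=x$. In the remaining case $g$ and $h$ both fix $x$. Hence $\Supp([g,h])\subseteq D\cup gD\cup hD$.
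\end{proof}

Recall that a \emph{chief factor} of a finite group $R$ is a quotient $U/V$, where $V<U$ are normal subgroups of $R$ with no normal subgroup of $R$ strictly between them. Its \emph{centralizer} is the kernel of the conjugation action of $R$ on $U/V$. Bochert's method is to apply Observation~\ref{obs:bochert} to a non-trivial element with smallest support. We use it inside a chief factor.

\begin{lemma}\label{lem:chief}
Let $R$ be a transitive group of permutations of a finite set $\Omega$, and let $C$ be the centralizer of a chief factor of $R$. Then every $b\in R\setminus C$ satisfies
\[
|\Supp(b)|\ge\frac{|\Omega|}{3[R:C]}\text{.}
\]
\end{lemma}

\begin{proof}
Call the chief factor $U/V$, and choose $u\in U\setminus V$ with the smallest possible number of moved points. Write $A=\Supp(u)$ and $B=\Supp(b)$, so $A\ne\emptyset$. The $R$-conjugates of $uV$ generate $U/V$, and $b$ does not centralize $U/V$, so there is $g_0\in R$ with $[b,g_0ug_0^{-1}]\notin V$.

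For $g\in g_0C$, the elements $gug^{-1}$ and $g_0ug_0^{-1}$ agree modulo $V$. Hence $[b,gug^{-1}]\in U\setminus V$, and by the choice of $u$ and Observation~\ref{obs:bochert} we get $|A|\le 3|B\cap gA|$. Summing over $g\in g_0C$,
\[
|C||A|\le 3\sum_{g\in R}|B\cap gA|=3\,\frac{|R||A||B|}{|\Omega|}\text{.}
\]
The equality holds because, by transitivity, exactly $|R|/|\Omega|$ elements of $R$ take a given point of $A$ to a given point of $B$. Dividing by $|A|$ gives the result.
\end{proof}

The actions that we care about will be faithful but far from transitive. To single out an orbit we use the following standard description of the \emph{Fitting subgroup} $\Fit(Q)$, the largest nilpotent normal subgroup of a finite group $Q$.

\begin{cit}[{\cite[5.2.9]{robinson96}}]\label{cit:fitting}
The Fitting subgroup of a finite group is the intersection of the centralizers of its chief factors.
\end{cit}

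\begin{proposition}\label{prop:orbit}
Let $R$ be a finite group acting faithfully on a set, let $\pi\colon R\to Q$ be a surjective homomorphism, and let $a\in Q\setminus\Fit(Q)$. Then there is an $R$-orbit $\Omega$ such that every $b\in\pi^{-1}(a)$ moves at least $|\Omega|/(3|Q|)$ points of $\Omega$.
\end{proposition}

\begin{proof}
By Citation~\ref{cit:fitting}, some chief factor of $Q$ is not centralized by $a$. Pull it back to a chief factor $U/V$ of $R$, and let $C$ be the centralizer of $U/V$. Then $C$ contains $\ker\pi$, so $[R:C]\le|Q|$, and $C$ is disjoint from $\pi^{-1}(a)$.

Since $R$ is finite and acts faithfully, there are orbits $\Omega_1,\dots,\Omega_s$ whose kernels $K_1,\dots,K_s$ have trivial intersection. Set $R_0=R$ and $R_i=K_1\cap\dots\cap K_i$, and refine the series $R_0\ge R_1\ge\dots\ge R_s=\{1\}$ to a chief series. By the Jordan--H\"older theorem for groups with operators, $U/V$ is $R$-equivariantly isomorphic to a chief factor lying between $R_i$ and $R_{i-1}$, for some $i$. The natural isomorphism
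\[
R_{i-1}/R_i\cong R_{i-1}K_i/K_i
\]
is also $R$-equivariant, so $U/V$ is $R$-equivariantly isomorphic to a chief factor of $R/K_i$. In particular $K_i\le C$, and the centralizer of this chief factor is $C/K_i$. Now apply Lemma~\ref{lem:chief} to the action of $R/K_i$ on $\Omega=\Omega_i$.
\end{proof}

Two features of this statement will matter: the constant is independent of $R$, and one orbit serves all the preimages of $a$ at once. The hypothesis on $a$ cannot be weakened to $a$ being non-central.

\begin{example}\label{ex:nilpotent}
Let $p$ be an odd prime. In the variety of groups of exponent $p$ and nilpotency class at most $2$, let $R$ be free on $x_1,\dots,x_4$ and let $Q$ be free on $a,a'$. Define $\pi\colon R\to Q$ by sending $x_1,x_2,x_3$ to $a$ and $x_4$ to $a'$. Killing two of the four generators of $R$ gives six quotients, and $R$ acts faithfully on their disjoint union by left multiplication. Every orbit of this action is fixed pointwise by one of $x_1,x_2,x_3$.
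\end{example}

\section{Normal subgroups}\label{sec:boundary}

The goal of this section is Proposition~\ref{prop:outer}, a version of Theorem~\ref{thrm:main:quotients} that is flexible enough to handle subnormal subgroups. First we collect the facts that we need about recurrence and boundaries.

\subsection{Recurrence}\label{ssec:recurrence}

For a finite subset $P\subseteq G$, the subgroups containing $P$ form a clopen subset of $\Sub(G)$. It follows that a limit of locally finite subgroups is locally finite. Also, $H$ is confined precisely when $\{1\}$ is not a limit of conjugates of $H$. Thus the orbit closure of a locally finite confined subgroup contains a non-trivial locally finite URS, and conversely every member of a non-trivial URS is confined.

\begin{definition}[Recurrent]
Let $N\le G$. A subgroup $H\le G$ is \emph{$N$-recurrent} if it belongs to a minimal non-empty closed $N$-invariant subset of $\Sub(G)$.
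\end{definition}

\begin{lemma}\label{lem:dense}
Let $\cH$ be a URS of $G$ and let $N$ be a subnormal subgroup of $G$. Then the $N$-recurrent subgroups in $\cH$ are dense in $\cH$. In particular, a finite subgroup of a member of $\cH$ is contained in an $N$-recurrent member of $\cH$.
\end{lemma}

\begin{proof}
Suppose a group $L$ acts minimally on a compact Hausdorff space $X$, and let $L'$ be normal in $L$. There exist minimal non-empty closed $L'$-invariant subsets of $X$, and $L$ permutes them, so their union is dense in $X$. Applying this along a subnormal series from $G$ down to $N$ proves the first claim. The second follows since containing a given finite subgroup is an open condition.
\end{proof}

The amenable radical of a group is a characteristic subgroup. Hence having trivial amenable radical passes to subnormal subgroups, and these then have trivial center. We will use this freely.

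\subsection{The Furstenberg boundary}\label{ssec:furstenberg}

An action of a group $N$ on a compact Hausdorff space $Z$ is \emph{strongly proximal} if the weak$^*$ orbit closure of every Radon probability measure on $Z$ contains a Dirac mass. The \emph{Furstenberg boundary} $\partial_FN$ is the universal minimal, strongly proximal compact $N$-space. An account of all the following facts can be found in \cite{BKKO}.

\begin{cit}\label{cit:boundary}
Let $N$ be a discrete group.
\begin{enumerate}
    \item The kernel of the action of $N$ on $\partial_FN$ is the amenable radical of $N$ \cite{furman03}.
    \item The space $\partial_FN$ is extremally disconnected \cite{kalantar17}. Hence, by a theorem of Frol\'ik \cite{frolik71}, the fixed point set of every homeomorphism of $\partial_FN$ is clopen.
    \item If $N$ is normal in a group $L$, then the action of $N$ on $\partial_FN$ extends to an action of $L$ by homeomorphisms \cite[Section~5]{BKKO}.
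    \item The group $N$ is $C^*$-simple if and only if it acts freely on $\partial_FN$ \cite{kalantar17,BKKO}.
\end{enumerate}
\end{cit}

\begin{observation}\label{obs:aut}
If $N$ has trivial amenable radical, then the action of $N\cong\Inn(N)$ on $\partial_FN$ extends to a faithful action of $\Aut(N)$.
\end{observation}

\begin{proof}
The action extends by Citation~\ref{cit:boundary}(iii). By Citation~\ref{cit:boundary}(i) the kernel meets $\Inn(N)$ trivially, so it centralizes $\Inn(N)$. Since $N$ has trivial center, only the identity automorphism does this.
\end{proof}

\subsection{Outer actions of finite subgroups}\label{ssec:outer}

A standard argument in this subject takes a measure preserved by an amenable subgroup, contracts it to a point, and follows the subgroup along the way, see \cite{BKKO,kennedy20}. We will run this argument with a particular measure, built from the orbits provided by Proposition~\ref{prop:orbit}.

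\begin{proposition}\label{prop:outer}
Let $N\le G$ be a subgroup with trivial amenable radical, and let $H\le G$ be locally finite and $N$-recurrent. If a finite subgroup $P\le H$ normalizes $N$, then the image of $P$ in $\Out(N)$ is nilpotent.
\end{proposition}

\begin{proof}
Set $Z=\partial_FN$. By Observation~\ref{obs:aut}, the group $NP$ acts on $Z$ through the conjugation map $NP\to\Aut(N)$, extending the action of $N$. Supports will refer to this action, and they are clopen by Citation~\ref{cit:boundary}(ii). Let $\theta\colon NP\to\Out(N)$ be the induced map, and let $Q=\theta(P)=\theta(NP)$. Suppose for a contradiction that $Q$ is not nilpotent, and fix $a\in Q\setminus\Fit(Q)$. Set $c=1/(3|Q|)$ and $\Lambda=H\cap NP$.

We first construct a $\Lambda$-invariant Radon probability measure $\nu$ on $Z$ such that
\begin{equation}\label{eq:large}
\nu(\Supp(b))\ge c\quad\text{for all $b\in\Lambda$ with $\theta(b)=a$.}
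\end{equation}
Since $\Lambda$ is locally finite, it is the directed union of the finite groups $R$ with $P\le R\le\Lambda$. The image of such an $R$ in $\Aut(N)$ acts faithfully on $Z$ and surjects onto $Q$. Let $\nu_R$ be the uniform probability measure on the orbit given by Proposition~\ref{prop:orbit}, and let $\nu$ be a weak$^*$ cluster point of the net $(\nu_R)$. A given $b\in\Lambda$ lies in $R$ for all large enough $R$. It then preserves $\nu_R$, and if $\theta(b)=a$ it satisfies $\nu_R(\Supp(b))\ge c$. Both properties pass to $\nu$, the second because $\Supp(b)$ is clopen. So $\nu$ is as required.

By strong proximality there are a net $(n_i)$ in $N$ and a point $z\in Z$ with $n_i\nu\to\delta_z$. After passing to a subnet, the subgroups $n_iHn_i^{-1}$ converge to some $H'\in\Sub(G)$. Since $H$ is $N$-recurrent, it lies in the $N$-orbit closure of $H'$. As $H$ contains the finite group $P$, some $N$-conjugate of $H'$ contains $P$. The map $\theta$ is trivial on $N$, so we can find
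\[
b\in H'\cap NP\quad\text{with}\quad\theta(b)=a\text{.}
\]
For all large enough $i$ we have $b\in n_iHn_i^{-1}$, so the element $b_i=n_i^{-1}bn_i$ lies in $\Lambda$ and satisfies $\theta(b_i)=a$.

Now $b_i$ preserves $\nu$, so $b$ preserves $n_i\nu$, and in the limit $b$ fixes $z$. On the other hand, \eqref{eq:large} gives
\[
(n_i\nu)(\Supp(b))=\nu(\Supp(b_i))\ge c
\]
for all large enough $i$. Since $\Supp(b)$ is clopen, we get $\delta_z(\Supp(b))\ge c>0$. So $b$ moves $z$, a contradiction.
\end{proof}

\begin{theorem}[Theorem~\ref{thrm:main:quotients}]\label{thrm:quotients}
Let $G$ be a group with trivial amenable radical and let $\cH$ be a locally finite URS of $G$. If $N$ is a normal subgroup of $G$ with trivial centralizer, then $HN/N$ is locally nilpotent for every $H\in\cH$.
\end{theorem}

\begin{proof}
A finitely generated subgroup of $HN/N$ has the form $PN/N$ with $P\le H$ finite. By Lemma~\ref{lem:dense}, $P$ lies in an $N$-recurrent member of $\cH$, so by Proposition~\ref{prop:outer} its image in $\Out(N)$ is nilpotent. Since $N$ has trivial centralizer, the map $G/N\to\Out(N)$ is injective, and this image is isomorphic to $PN/N$.
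\end{proof}

\section{Simplicity}\label{sec:simple}

We now turn to the residual of a locally finite URS.

\begin{theorem}[Theorem~\ref{thrm:main:simple}]\label{thrm:simple}
Let $G$ be a group with trivial amenable radical and let $\cH$ be a locally finite URS of $G$. Then $M(\cH)$ is a direct sum of non-amenable simple groups, none of which is $C^*$-simple.
\end{theorem}

The plan is to show that every normal subgroup of $M(\cH)$ is a direct factor. We need two well-known lemmas, whose proofs we include, and Kennedy's criterion. Write $C_M(L)$ for the centralizer of $L$ in $M$.

\begin{lemma}\label{lem:essential}
Let $M$ be a group with no non-trivial abelian normal subgroup.
\begin{enumerate}
    \item If $L$ is normal in $M$, then $L\cap C_M(L)=\{1\}$, and the normal subgroup $L\times C_M(L)$ has trivial centralizer in $M$.
    \item A finite intersection of normal subgroups with trivial centralizer has trivial centralizer.
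\end{enumerate}
\end{lemma}

\begin{proof}
Every normal subgroup of $M$ has trivial center. Item (i) follows, since $L\cap C_M(L)$ is the center of $L$ and the centralizer of $L\times C_M(L)$ is the center of $C_M(L)$.

Normal subgroups with trivial intersection commute. Together with (i), this shows that a normal subgroup has trivial centralizer if and only if it intersects every non-trivial normal subgroup non-trivially. The latter property is preserved by finite intersections, which proves (ii).
\end{proof}

\begin{lemma}\label{lem:semisimple}
Let $M$ be a group such that $M=L\times C_M(L)$ for every normal subgroup $L$. Then $M$ is a direct sum of non-abelian simple groups.
\end{lemma}

\begin{proof}
The hypothesis implies that normal subgroups of $M$ have trivial center, and that their normal subgroups are normal in $M$. So the minimal normal subgroups of $M$ are non-abelian and simple, and the subgroup $S$ that they generate is their direct sum. It remains to show that $C_M(S)$ is trivial.

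Let $1\ne g\in M$. By Zorn's lemma, choose a normal subgroup $K$ of $M$ that is maximal subject to $g\notin K$. Write $g=kt$ with $k\in K$ and $1\ne t\in C_M(K)$, and let $T\le C_M(K)$ be the normal closure of $t$. If $T'\le T$ is a non-trivial normal subgroup of $M$, then $g\in K\times T'$ by maximality, so $t\in T'$ and $T'=T$. Hence $T$ is a minimal normal subgroup, and $T\le S$. Conjugation by $g$ agrees on $T$ with conjugation by $t$, which is non-trivial since $T$ has trivial center. Therefore $g\notin C_M(S)$.
\end{proof}

\begin{cit}[{\cite{kennedy20}}]\label{cit:kennedy}
A discrete group fails to be $C^*$-simple if and only if it has an amenable confined subgroup.
\end{cit}

\begin{proof}[Proof of Theorem~\ref{thrm:simple}]
Write $M=M(\cH)$. This is normal in $G$, so it has trivial amenable radical. Let $L$ be a normal subgroup of $M$, and set $D=L\times C_M(L)$, using Lemma~\ref{lem:essential}(i). We claim that $D=M$.

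Let $P$ be a finite subgroup of a member of $\cH$, and set
\[
N=\bigcap_{g\in P}gDg^{-1}\text{.}
\]
Each $gDg^{-1}$ is a normal subgroup of $M$ with trivial centralizer in $M$, so by Lemma~\ref{lem:essential}(ii) the same holds for $N$. Moreover $N$ is normalized by $P$, is subnormal in $G$, and has trivial amenable radical. By Lemma~\ref{lem:dense} and Proposition~\ref{prop:outer}, the image of $P$ in $\Out(N)$ is nilpotent. Thus each $g\in\gamma_\infty(P)$ acts on $N$ as conjugation by some $n\in N$. Since $g\in M$, we have $n^{-1}g\in C_M(N)=\{1\}$. This shows that $\gamma_\infty(P)\le N\le D$. The groups $\gamma_\infty(P)$ generate $M$, so the claim follows.

By Lemma~\ref{lem:semisimple}, $M$ is a direct sum of simple groups. These are non-amenable since $M$ has trivial amenable radical. Let $S$ be one of them, with projection $\rho\colon M\to S$. By the definition of $M$, there is an element $g\in M$ that lies in a member of $\cH$ and has $\rho(g)\ne1$. By Lemma~\ref{lem:dense}, $g$ lies in an $M$-recurrent $H\in\cH$. The $M$-orbit closure of $H$ is compact and minimal, so it is covered by finitely many $M$-translates of the open set of subgroups containing $g$. In other words, there is a finite set $F$ of $M$-conjugates of $g$ that meets every $M$-conjugate of $H$. Then $\rho(F)\subseteq S\setminus\{1\}$ meets every $S$-conjugate of the locally finite group $\rho(H\cap M)$. By Citation~\ref{cit:kennedy}, $S$ is not $C^*$-simple.
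\end{proof}

In terms of confined subgroups, we obtain the following alternative.

\begin{corollary}\label{cor:alternative}
Let $G$ be a group with trivial amenable radical and a locally finite confined subgroup. Then $G$ has a non-amenable simple subnormal subgroup that is not $C^*$-simple, or $G$ has a confined locally finite $p$-subgroup for some prime $p$.
\end{corollary}

\begin{proof}
Let $\cH$ be a non-trivial locally finite URS. If $\cH$ is not locally nilpotent, apply Theorem~\ref{thrm:simple}. Otherwise, for each prime $p$ the elements of $p$-power order in $H\in\cH$ form a subgroup $H_p$. The map $H\mapsto H_p$ is continuous and equivariant, so its image is a URS. For some $p$ this URS is non-trivial, and then its members are confined.
\end{proof}

Let us check that the hypotheses of Theorem~\ref{thrm:simple} can hold with $M(\cH)\ne\{1\}$.

\begin{example}\label{ex:leboudec}
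Consider Le Boudec's group $G=G(F,F')$ of automorphisms of the $5$-regular tree, with $F$ generated by a $5$-cycle and $F'=\Sym(5)$ \cite{leboudec16,leboudec17}. It has trivial amenable radical and locally finite vertex stabilizers. The pointwise stabilizer of a half-tree induces $\Sym(4)$ on the four outgoing edges at the adjacent vertex, so it contains a finite subgroup that is not nilpotent. Choose such subgroups $P_1$ and $P_2$ for two complementary half-trees. Every vertex stabilizer contains $P_1$ or $P_2$, and hence so does every limit of vertex stabilizers. Any URS in the closure of the set of vertex stabilizers is therefore locally finite and not locally nilpotent.
\end{example}

\section{Residual finiteness}\label{sec:rf}

Finally, we apply Theorem~\ref{thrm:simple} to residually finite groups. The proof of item (ii) below uses that all the stabilizers for the Furstenberg boundary have the same image in a finite quotient. Results of this kind are developed in much greater generality in \cite{francoeur24}, and we include the short argument for the case at hand.

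\begin{theorem}[Theorem~\ref{thrm:main:rf}]\label{thrm:rf}
Let $G$ be a residually finite group with trivial amenable radical.
\begin{enumerate}
    \item Every locally finite URS of $G$ is locally nilpotent.
    \item Suppose the stabilizer $G_z$ is locally finite for all $z\in\partial_FG$. Then either $G$ is $C^*$-simple, or there are a prime $p$ and a non-trivial normal subgroup of $G$ whose image in every finite quotient of $G$ is a $p$-group.
\end{enumerate}
\end{theorem}

\begin{proof}
A residually finite group has no infinite simple subgroup. So by Theorem~\ref{thrm:simple} every locally finite URS has trivial residual, which proves (i).

For (ii), set $Z=\partial_FG$ and suppose $G$ is not $C^*$-simple. The map $z\mapsto G_z$ is equivariant, and it is continuous by Citation~\ref{cit:boundary}(ii). Hence its image is a URS, and by (i) each $G_z$ is locally nilpotent. By Citation~\ref{cit:boundary}(iv), some $G_z$ contains an element of prime order $p$. Let $E$ be the subgroup generated by all the elements of $p$-power order that fix a point of $Z$. This is a non-trivial normal subgroup of $G$.

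Let $N$ be a normal subgroup of finite index in $G$. We claim that $N$ acts minimally on $Z$. Indeed, the $G$-translates of a minimal non-empty closed $N$-invariant subset form a finite partition of $Z$ into clopen sets. Take a probability measure that gives equal mass to all the pieces. Its orbit closure consists of such measures and contains a Dirac mass, so there is only one piece.

Now fix $z_0\in Z$, and let $g$ be an element of $p$-power order with a fixed point. The fixed point set of $g$ is open, so it contains $nz_0$ for some $n\in N$. Then $n^{-1}gn$ is an element of $G_{z_0}$ of $p$-power order, and it has the same image in $G/N$ as $g$. The elements of $p$-power order in the locally nilpotent group $G_{z_0}$ form a subgroup, and we have shown that the image of this subgroup in $G/N$ contains the image of $E$. Hence the latter is a $p$-group.
\end{proof}

\begin{corollary}\label{cor:fitting_free}
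Let $G$ be a group whose amenable subgroups are locally finite, and which is residually a finite group with trivial Fitting subgroup. Then $G$ is $C^*$-simple if and only if its amenable radical is trivial.
\end{corollary}

\begin{proof}
A non-trivial amenable radical is an amenable confined subgroup, so one direction follows from Citation~\ref{cit:kennedy}. For the other, the stabilizers for $\partial_FG$ are amenable \cite[Section~2]{BKKO}, so Theorem~\ref{thrm:rf}(ii) applies. A normal $p$-subgroup of a finite group lies in the Fitting subgroup, which excludes the second alternative there.
\end{proof}

We end with the two places where our method falls short of Question~\ref{quest:rf}. The first is the locally nilpotent case. Example~\ref{ex:nilpotent} shows that Proposition~\ref{prop:orbit} has no analog for $p$-groups, because a central chief factor can be spread over many orbits.

\begin{question}
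Can a residually finite group with trivial amenable radical have a confined locally finite $p$-subgroup?
\end{question}

The second is the local finiteness assumption. It is used to choose an element of smallest support in Lemma~\ref{lem:chief}. For an infinite amenable group preserving a probability measure there need not be such an element.

\begin{question}
Let $G$ be a group with trivial amenable radical, and let $\cH$ be a URS of $G$ whose members are amenable. Must the members of $\cH$ have nilpotent image in every finite quotient of $G$?
\end{question}

\end{document}
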